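\documentclass[amsmath,amssymb,12pt,preprint]{revtex4}

\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Relational Minkowski Space from a Lattice of Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dreyer argued that observers inside a spin system who measure lengths with its fastest signals are related by Poincar\'e transformations, provided that the system looks smooth to them and that its excitations are dilute and not of very short wavelength. We prove such a statement without these provisos. In every spatial dimension $d\ge2$ we construct a translation invariant, finite range spin Hamiltonian whose optimal Lieb-Robinson cone, taken over all states, is exactly round. We then prove a sharp stability version of the Alexandrov-Zeeman theorem. Together these results classify the inertial coordinate systems on the lattice itself. Any two differ by a Poincar\'e transformation, a choice of unit, and an error $O(r^{1/3}\ln^{2/3}r)$ at separation $r$. Every such map occurs, and no coordinate system has a sharper light cone.
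\end{abstract}

\maketitle

\section{Introduction}

If the world is at bottom a network of relations, then lengths and durations have to be derived from that network. Clarke's objection to Leibniz was that this cannot be done, because the same order of things is compatible with very different distances \cite{alex}. Dreyer \cite{dreyer} proposed that dynamics supplies what is missing. Observers in a Heisenberg spin system agree on which excitations are the fastest, and each of them can define length by giving those excitations unit speed. He concluded that their coordinates are related by Poincar\'e transformations. The argument is heuristic. It assumes a smooth limit, well separated excitations, and no access to high wave numbers.

Even with these assumptions the Heisenberg model does not support the conclusion. For a chain there are too many maps: one can keep $t-x$ and replace $t+x$ by any increasing function of it. On $\Z^d$ with $d\ge2$ there are too few. The magnon velocities are proportional to $(\sin k_1,\dots,\sin k_d)$ and fill a cube. A linear symmetry of the cone over this cube, if it is close to the identity, has all the vectors $(1,\pm1,\dots,\pm1)$ as eigenvectors. The four vectors over a square face obey a single linear relation that involves all of them, so the eigenvalues agree. Hence there are no boosts.

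The difficulty is a general one. Fritz \cite{fritz} showed that the velocities of a classical particle on a periodic graph always form a polytope. Waves do better at long wavelengths. This has been used to recover Euclidean geometry \cite{chen}, the Dirac equation \cite{dariano}, and the length contraction of internal rods \cite{barcelo}. But an effective theory does not exclude faster signals outside its range of validity. For that one needs a Lieb-Robinson bound \cite{lr} whose speed is exactly the emergent speed of light. For a two dimensional model with emergent photons, Hamma, Markopoulou, Pr\'emont-Schwarz and Severini came within a factor $\sqrt2\,e$. They pointed to the need for \cite{hamma}
\begin{quote}
``\ldots a tight bound for a frustrated model, where destructive interference prohibits other signals potentially faster than light.''
\end{quote}
\noindent Wang and Hazzard \cite{wang} have since tightened the general bounds considerably, but their method adds paths in absolute value and so does not capture this interference. Sharp bounds are available for free particles. We know of no earlier spin Hamiltonian with $d\ge2$ that has been proved to have an exactly round optimal cone.

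A round cone is only half of what is needed. On a lattice the edge of the cone is blurred, and for free particles the blur is known to grow like $t^{1/3}$ \cite{khemani}. The theorem of Alexandrov and Zeeman \cite{alexandrov,zeeman} requires an exact causal order and does not apply. Gurov's stability theorems \cite{gurov} start from maps that are nearly Lorentzian on small scales, which is where a lattice gives no information. Madsen's recent uniqueness theorem for causal sets \cite{madsen} allows curvature, but assumes an exact order together with approximate volumes and proper times. Its approximate Alexandrov-Zeeman lemma concerns linear maps.

Here we supply both halves. In section \ref{sec:model} we construct a frustrated spin model in which the earliest signal, optimized over all states, covers a Euclidean distance $r$ in time $r$, up to a correction whose order we determine. Massless fermions play the role of light. In section \ref{sec:poincare} we show that a map of bounded large scale distortion which respects light cones up to an error $w(r)$ is within $O(w(r))$ of a rescaled Poincar\'e transformation. This leads to our main result, Theorem \ref{thm:main}, which classifies the inertial observers of the model. The Conclusion discusses its scope.

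\section{A Frustrated Solid State Model}\label{sec:model}

How can a lattice hide its axes from its fastest signals? We need destructive interference along the diagonals, and we need it in every state. In this section $c$ and $C$ are positive constants that depend only on $d\ge2$, and $|\cdot|$ is the Euclidean norm.

We start from a $\Gamma$-matrix version \cite{yao,wu} of Kitaev's model \cite{kitaev}. Each site $x\in\Z^d$ carries $d$ qubits. Their matrix algebra is generated by $2d$ anticommuting Hermitian operators $\Gamma_x^\ell$ of square one, labelled by the edges $\ell$ at $x$. Operators on different sites commute. For an edge $\ell=(x,y)$ put $V_\ell=\Gamma^\ell_x\Gamma^\ell_y$. For a plaquette $\square$ let $W_\square$ be the product of its four $V_\ell$ in cyclic order. The Hamiltonian is a sum over the unit cubes $Q_x=x+\{0,1\}^d$:
\begin{equation}\label{eqn:hamil}
H=2^{-d-1}\sum_Q P_Q\sum_{\ell\subset Q}V_\ell,\qquad
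P_Q=\prod_{\square\subset Q}\frac{1-W_\square}{2}.
\end{equation}
The new ingredient is the factor $P_Q$, which switches off every cube in which the interference would fail. The definition uses only incidence relations and contains no lattice spacing.

We calculate in a finite box, with bounds that do not depend on the box. For a local operator $A$, the operator $A(t)=e^{iHt}Ae^{-iHt}$ converges in norm as the box grows \cite{nos}, so the bounds pass to the infinite system. There we define the signal strength
\begin{equation}\label{eqn:S}
S(t,x)=\sup_{0\le s\le t}\ \sup_{A,B}\ \|[A,B(s)]\|,
\end{equation}
with $S=0$ for $t<0$. Here $A$ is a unitary on $Q_0$ and $B$ is an observable on $Q_x$ with $\|B\|\le1$. Since $\|[A,B(s)]\|=\|A^\dagger B(s)A-B(s)\|$, this is the largest effect that an action at $Q_0$ can have on a reading made at $Q_x$ by time $t$, in any state. The arrival time at sensitivity $|x|^{-m}$ is
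\begin{equation}
T_m(x)=\inf\{t: S(t,x)\ge|x|^{-m}\}.
\end{equation}

\emph{The excitations.} Following Kitaev, we introduce Majorana operators $b_x^\ell,c_x$ of square one and represent $\Gamma_x^\ell$ by $ib_x^\ell c_x$. The spin algebra of a box is a full matrix algebra. This representation therefore preserves norms, and we need not impose any constraint. For $\ell=(x,y)$ with $y=x+e_i$ one finds
\begin{equation}
V_\ell=iu_\ell c_xc_y,\qquad u_\ell=-ib^\ell_xb^\ell_y,\qquad W_\square=\prod_{\ell\subset\square}u_\ell .
\end{equation}
The $u_\ell$ commute with each other and with all $c_x$. Every assignment of signs $u_\ell=\pm1$ occurs, and we call it a sector. In a sector $H=\frac i4\sum a_{xy}c_xc_y$, and
\begin{equation}\label{eqn:a}
c_x(t)=\sum_yG_{xy}(t)c_y,\qquad G(t)=e^{ta},\qquad a=2^{-d}\sum_QP_Q\,a_Q .
\end{equation}
Here $P_Q\in\{0,1\}$, and $a_Q$ is the antisymmetric matrix with entry $u_\ell$ at $(x,x+e_i)$ for each edge $\ell=(x,x+e_i)$ of $Q$.

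In the sector $u_{(x,x+e_i)}=(-1)^{x_1+\dots+x_{i-1}}$ we have $P_Q=1$ for all $Q$, and $a$ is the staggered Dirac operator \cite{susskind}. Its $d$ directional parts anticommute, so on the infinite lattice
\begin{equation}\label{eqn:square}
(a^2f)(x)=\frac14\sum_i\big(f(x+2e_i)+f(x-2e_i)-2f(x)\big).
\end{equation}
The frequencies are $(\sum_i\sin^2k_i)^{1/2}$. These are massless excitations of speed one. Without the factors $P_Q$ they would not be the fastest. The sector $u_\ell=1$ would then have the dispersion $\sum_i\sin k_i$, with speed $\sqrt d$ along the diagonals.

\emph{No signal is faster.} Fix any sector. We use exponential weights in the manner of Combes and Thomas \cite{ct}. For $\kappa\in\R^d$ let $E$ be the diagonal matrix with entries $e^{\kappa\cdot x}$. The symmetric part of $E^{-1}a_QE$ is $\sum_i\sinh(\kappa_i)\,s_i$, where $s_i$ is the symmetric matrix with entries $u_\ell$ on the edges of $Q$ in direction $i$.

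On the vertices of $Q$ we have $s_i^2=1$. If $P_Q=1$, the two paths across any plaquette of $Q$ have opposite signs, so $s_is_j=-s_js_i$ for $i\ne j$. (Huang \cite{huang} used the same signed cube in combinatorics.) The symmetric part then has norm
\begin{equation}
\omega(\kappa)=\Big(\sum_i\sinh^2\kappa_i\Big)^{1/2}\le\sinh|\kappa| .
\end{equation}
The inequality holds because $\sinh^2\sqrt y$ is a power series in $y$ with nonnegative coefficients and no constant term.

Each site lies in at most $2^d$ cubes. Adding the quadratic forms of the cubes, we see that the symmetric part of $E^{-1}aE$ has norm at most $\omega(\kappa)$. Hence $\|E^{-1}G(t)E\|\le e^{|t|\omega(\kappa)}$. Choosing $\kappa$ parallel to $y-x$ gives, in every sector and for all $\mu\ge0$,
\begin{equation}\label{eqn:Gupper}
|G_{xy}(t)|\le e^{-\mu|x-y|+|t|\sinh\mu}.
\end{equation}

A general spin operator changes the sector, so one more step is needed. Let $A$ and $B$ be supported on finite sets $\Omega$ and $\Omega'$ at Euclidean distance $r>\sqrt d$. Let $H_\Omega$ be the sum of the terms of (\ref{eqn:hamil}) whose cubes meet $\Omega$. The basic Lieb-Robinson inequality \cite{nos}, valid for any bounded $O$, is
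\[
\|[A(t),O]\|\le\|[A,O]\|+2\|A\|\,\Big|\int_0^t\|[H_\Omega(s),O]\|\,ds\Big| .
\]
We apply it with $O=B$. We then apply it to $\|[H_\Omega(s),B]\|=\|[B(-s),H_\Omega]\|$, with $B$ in the role of $A$. Both equal time commutators vanish, so
\[
\|[A(t),B]\|\le2t^2\|A\|\|B\|\max_{|s|\le|t|}\|[H_{\Omega'}(s),H_\Omega]\| .
\]
The operators on the right preserve the sectors and are quadratic in the $c_x$. The commutator of two such quadratic monomials is a sum of four terms, each containing an anticommutator $\{c_x(s),c_y\}=2G_{xy}(s)$. Thus (\ref{eqn:Gupper}) gives, for $0\le\mu\le1$,
\begin{equation}\label{eqn:LR}
\|[A(t),B]\|\le C\,|\Omega||\Omega'|\,\|A\|\|B\|\;t^2\,e^{-\mu r+|t|\sinh\mu}.
\end{equation}

Now let $m\ge3$, let $r=|x|$ be large, and define $\mu$ by $\mu^3r=m\ln r$. We have $\sinh\mu\le\mu+\mu^3/5$ for $\mu\le1$. For $t\le r-2\mu^2r$ this gives $S(t,x)\le Cr^{2-9m/5}<r^{-m}$. Therefore
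\begin{equation}\label{eqn:early}
T_m(x)\ge r-2m^{2/3}r^{1/3}\ln^{2/3}r .
\end{equation}

\emph{The bound is attained in every direction.} The $c_x$ are not spin operators, so we first find observables that detect them. Let $Z_x$ be the product of the $2d$ operators $\Gamma_x^\ell$. It is unitary, it is Hermitian up to a phase, and it is represented by $\prod_\ell b_x^\ell$. The unitary $D_x=c_xZ_x$ commutes with every $\Gamma$ and anticommutes with $c_y$ for $y\ne x$. Since $Z_x=c_xD_x$, we obtain
\begin{equation}\label{eqn:Z}
\|[Z_x(s),Z_y]\|=\|\{c_x(s),c_y\}\|=2\max_{\rm sectors}|G_{xy}(s)|\qquad(x\ne y).
\end{equation}

Each cube $Q_x$ contains a site $z$ whose coordinates are all even. Let $g(s)=G_{z0}(s)$ in the staggered sector of the infinite lattice. The matrices $a$ of the boxes are uniformly bounded and converge strongly, so (\ref{eqn:Z}) gives $S(t,x)\ge2\max_{0\le s\le t}|g(s)|$. (If $z=0$, the cubes overlap and $S=2$.)

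The function $g$ oscillates, but its Laplace transform is positive. By (\ref{eqn:square}), $a^2$ generates a random walk that makes each jump $\pm2e_i$ at rate $1/4$. Let $\pi_\tau(z)$ be its distribution at time $\tau$. Since $(\lambda-a)^{-1}=(\lambda+a)(\lambda^2-a^2)^{-1}$ and $z$ is even,
\begin{equation}\label{eqn:laplace}
I:=\int_0^\infty e^{-\lambda s}g(s)\,ds=\lambda\int_0^\infty e^{-\lambda^2\tau}\pi_\tau(z)\,d\tau>0 .
\end{equation}
In particular, for every $x$ the signal $S(t,x)$ is positive for large $t$.

Now put $r=|z|$, and let $1/r\le\lambda\le1/2$ and $\tau_0=r/(2\lambda)$. For $\tau\in[\tau_0,\tau_0+1]$ define $\kappa$ by $z_i=\tau\sinh2\kappa_i$, so that $|\kappa_i|\le\lambda$. Consider the tilted distribution $\pi_\tau(y)\,e^{\kappa\cdot y-\tau\omega(\kappa)^2}$. Under it the coordinates are independent, and the $i$-th is twice the difference of two independent Poisson variables with means $\tau e^{\pm2\kappa_i}/4$. These means differ by the integer $z_i/2$, and hence so do their integer parts. The integer part of the mean is a most likely value of a Poisson variable. By Chebyshev's inequality it has probability at least $c(1+\tau)^{-1/2}$. Therefore
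\[
\pi_\tau(z)\ge c\,(1+\tau)^{-d}\,e^{-\kappa\cdot z+\tau\omega(\kappa)^2}.
\]
Since $\omega(\kappa)^2\ge|\kappa|^2+|\kappa|^4/(3d)$, completing the square gives
\[
-\lambda^2\tau-\kappa\cdot z+\tau\omega(\kappa)^2\ge-1-\lambda r+\tau_0\Big[(|\kappa|-\lambda)^2+\frac{|\kappa|^4}{3d}\Big].
\]
The bracket is at least $\lambda^4/(48d)$, both for $|\kappa|\ge\lambda/2$ and for $|\kappa|<\lambda/2$. With $\beta=1/(192d)$ we conclude that $I\ge c\,r^{-2d-1}e^{-\lambda r+2\beta\lambda^3r}$.

Let $m\ge m_0:=2(2d+3)/\beta$ and choose $\lambda$ by $2\lambda^3r=m\ln r$. Then $e^{\beta\lambda^3r}\ge r^{2d+3}$, so for large $r$
\begin{equation}\label{eqn:Ilower}
I\ge3r\,e^{-\lambda r+\beta\lambda^3r}.
\end{equation}
We split the first integral in (\ref{eqn:laplace}) at $t_1=r(1-2\lambda^2)$ and $t_2=r(1-\beta\lambda^2)$.

For $s\le t_1$ we use (\ref{eqn:Gupper}) with $\mu=2\lambda$. It bounds the integrand by $e^{-2\lambda r+s(\lambda+2\lambda^3)}\le e^{-\lambda r}$, so this part is at most $re^{-\lambda r}$. For $s\ge t_2$ we use $|g|\le1$, so that part is at most $re^{-\lambda r+\beta\lambda^3r}$. By (\ref{eqn:Ilower}) the middle part must be at least $re^{-\lambda r}$. It is also at most $re^{-\lambda t_1}\max_{0\le s\le t_2}|g(s)|$. Hence
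\[
S(t_2,x)\ge2e^{-2\lambda^3r}=2r^{-m},\qquad t_2=r-\beta(m/2)^{2/3}r^{1/3}\ln^{2/3}r .
\]
As $|z-x|\le\sqrt d$, we have $T_m(x)\le t_2$ for large $|x|$. This matches (\ref{eqn:early}). With the notation
\begin{equation}
w_*(r)=(r+3)^{1/3}\ln^{2/3}(r+3)
\end{equation}
we have proved the following.

\begin{theorem}\label{thm:cone}
The Hamiltonian (\ref{eqn:hamil}) obeys the bound (\ref{eqn:LR}). For every $m\ge m_0$ and all sufficiently large $|x|$, uniformly in the direction of $x$,
\[
c\,m^{2/3}\,w_*(|x|)\ \le\ |x|-T_m(x)\ \le\ 2\,m^{2/3}\,w_*(|x|).
\]
In particular the optimal Lieb-Robinson speed is exactly one in every direction.
\end{theorem}

\section{Poincar\'e Transformations without a Smooth Limit}\label{sec:poincare}

An event is a cube at an integer time, so the events are labelled by $\Z^n$ with $n=d+1$. The strength of the signal from $p$ to $q$ is $S(p,q)=S(q-p)$. Two events are neighbors if they are the same cube at consecutive times, or simultaneous cubes with a common facet. Let ${\rm dist}$ be the resulting graph distance.

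We describe an observer by the coordinates that she gives to events. A \emph{chart} is a map $\phi$ from the events to $\R^n$ such that, for some $K$,
\begin{equation}\label{eqn:qi}
K^{-1}{\rm dist}(p,q)-K\le|\phi(q)-\phi(p)|\le K\,{\rm dist}(p,q)+K .
\end{equation}
This condition takes the place of continuity. It allows an arbitrarily large bounded distortion and does not require linearity.

For $v=(v^0,\vec v)$ write $\sigma(v)=v^0-|\vec v|$ and $\br v=|v|+3$. The future light cone is the set $\sigma=0$. We call a chart \emph{inertial} if the fastest signals have unit speed in its own coordinates. More precisely, for each sufficiently large $m$ there must be a $K_m$ such that, for all $p,q$ and $v=\phi(q)-\phi(p)$,
\begin{equation}\label{eqn:inertial}
\begin{split}
\sigma(v)\ge K_mw_*(|v|)\quad&\Longrightarrow\quad S(p,q)\ge\br v^{-m},\\
\sigma(v)\le-K_mw_*(|v|)\quad&\Longrightarrow\quad S(p,q)<\br v^{-m}.
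\end{split}
\end{equation}
We will see that the tolerance $w_*$ is the smallest possible.

The labelling $\phi(p)=p$ is inertial. Indeed, let $v=(t,x)$. For large $|x|$ the first line of (\ref{eqn:inertial}) follows from $T_m(x)\le|x|$. For the finitely many other $x$ it follows, after increasing $K_m$, from the positivity of $S$ at large times. The second line is trivial for $t<0$. For $t\ge0$ its hypothesis makes $|x|$ large and gives $\br v\le2|x|+3$, so it follows from the lower bound on $T_{m+1}$.

What are the other inertial charts? Let $\phi$ be one, and put $u=q-p$ and $v=\phi(q)-\phi(p)$. By (\ref{eqn:qi}) the numbers $\br u$ and $\br v$ are comparable. Fix a large $m$ and then a large $K$. If $\sigma(u)\ge Kw_*(|u|)$, then $S(p,q)\ge\br u^{-m}\ge\br v^{-m-1}$. If $\sigma(u)\le-Kw_*(|u|)$, then $S(p,q)<\br u^{-m-1}\le\br v^{-m}$. Comparing with (\ref{eqn:inertial}) and enlarging $K$, we find that for $w=w_*$
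\begin{equation}\label{eqn:coarse}
\begin{split}
\sigma(u)\ge Kw(|u|)\quad&\Longrightarrow\quad\sigma(v)\ge-Kw(|u|),\\
\sigma(u)\le-Kw(|u|)\quad&\Longrightarrow\quad\sigma(v)\le Kw(|u|).
\end{split}
\end{equation}

The problem is now one of geometry, and we solve it for any nondecreasing $w\ge1$ that satisfies
\begin{equation}\label{eqn:w}
w(sr)\le C_w\,s^\alpha w(r)\qquad(s\ge1,\ r\ge0)
\end{equation}
for some $0\le\alpha<1$. Both $w=1$ and $w=w_*$ qualify. Let $\eta$ be the Minkowski form and $\cG$ the group of positive multiples of orthochronous Lorentz transformations. We will show that (\ref{eqn:qi}) and (\ref{eqn:coarse}) force $v=Lu+O(w(|u|))$ for one fixed $L\in\cG$.

Our strategy is compactness followed by an improvement from scale to scale, as in regularity theory \cite{al}. Constants may now depend on $K$ and $w$, but not on the base point $p$ or on the scales $R$ and $\theta$ below. We extend $\phi$ to $\R^n$ by rounding each coordinate down. The extension is measurable. It obeys (\ref{eqn:coarse}), and (\ref{eqn:qi}) with the Euclidean distance, for a larger $K$. Put
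\[
\phi_{p,R}(z)=\frac{\phi(p+Rz)-\phi(p)}{R},\qquad
\cE(p,R)=\inf_{L\in\cG}\ \sup_{|z|\le1}|\phi_{p,R}(z)-Lz| .
\]

\emph{Step 1: $\cE(p,R)\to0$ as $R\to\infty$, uniformly in $p$.} Take any sequence $(p_j,R_j)$ with $R_j\to\infty$. The rescaled maps satisfy (\ref{eqn:qi}) with additive constant $K/R_j$. By the Arzel\`a-Ascoli argument a subsequence converges locally uniformly to a bi-Lipschitz map $F$ with $F(0)=0$. By invariance of domain $F$ is open. Its image is also closed, so it is a bijection of $\R^n$.

Since $w(R)/R\to0$, (\ref{eqn:coarse}) shows that $u\mapsto F(z+u)-F(z)$ sends $\{\sigma>0\}$ into $\{\sigma\ge0\}$, and $\{\sigma<0\}$ into $\{\sigma\le0\}$. Being open, it sends $\{\sigma>0\}$ into itself. Being continuous, it sends $\{\sigma\le0\}$ into itself.

The Alexandrov-Zeeman theorem \cite{alexandrov,zeeman} states that for $n\ge3$ a bijection of $\R^n$ which preserves the relation $\sigma(q-p)>0$ in both directions is an element of $\cG$ followed by a translation. Thus $F\in\cG$, and $\cE\to0$ along the subsequence. The sequence was arbitrary, so the claim follows.

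\emph{Step 2: null separations stay nearly null.} Let $\sigma(u)=0$, and put $u_\pm=u\pm Nw(|u|)e_0$ with $N\ge1$. By (\ref{eqn:w}) we have $|u_\pm|\le CN(1+|u|)$ and $w(|u_\pm|)\le CN^\alpha w(|u|)$. Since $\alpha<1$, for a fixed large $N$ the vectors $u_+$ and $u_-$ satisfy the first and second hypothesis of (\ref{eqn:coarse}) respectively. Also $|\phi(p+u_\pm)-\phi(p+u)|\le Cw(|u|)$. Hence $v=\phi(p+u)-\phi(p)$ obeys $|\sigma(v)|\le Cw(|u|)$. As $|\eta(v,v)|\le2|v||\sigma(v)|$, we get
\begin{equation}\label{eqn:null}
|\eta(v,v)|\le C(1+|u|)\,w(|u|).
\end{equation}
Exchanging the two points gives the same bound for past directed null $u$.

\emph{Step 3: linearization.} Let $R$ be large. Suppose that $|\phi_{p,R}(z)-Lz|\le\delta$ on the unit ball, with $L\in\cG$ and $\delta$ small. By (\ref{eqn:qi}), $\|L\|$ and $\|L^{-1}\|$ are at most $2K$. Define
\[
\xi(z)=L^{-1}\phi_{p,R}(z)-z,\qquad\epsilon=\delta^2+w(R)/R .
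\]
Then $\xi(0)=0$ and $|\xi|\le C\delta$ on the unit ball. For null separated $z,z'$ in that ball, expanding (\ref{eqn:null}) gives
\[
|\eta(z-z',\xi(z)-\xi(z'))|\le C\epsilon .
\]
Let $k$ be a null vector with $|k|=1$, and let $z$ and $z+sk$ lie in the ball of radius $1/4$. Both points are at distance at least $1/4$ from $z+\frac34k$. Comparing each of them with that point yields
\begin{equation}\label{eqn:ray}
|\eta(k,\xi(z+sk)-\xi(z))|\le C\epsilon .
\end{equation}

\emph{Step 4: $\xi$ is within $O(\epsilon)$ of a smooth function.} Write $\Delta_h\xi(z)=\xi(z+h)-\xi(z)$. For $n\ge3$ the null cone is not contained in finitely many hyperplanes. We can therefore fix $n^2$ unit null vectors $k_{ij}$, $1\le i,j\le n$, any $n$ of which are linearly independent.

For each $i$ expand $h=\sum_jh_{ij}$ with $h_{ij}$ parallel to $k_{ij}$, so that $|h_{ij}|\le C|h|$. Telescope the $i$-th factor of $\Delta_h^n$ along the $i$-th expansion. This writes $\Delta_h^n\xi$ as a sum of $n^n$ translates of terms
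\[
\Delta_{h_{1j_1}}\cdots\Delta_{h_{nj_n}}\xi .
\]
Take the $\eta$-product of such a term with $k_{ij_i}$. The differences commute, and the $i$-th one is controlled by (\ref{eqn:ray}), so the result is at most $2^{n-1}C\epsilon$. The vectors $k_{1j_1},\dots,k_{nj_n}$ form a basis, so the term itself is $O(\epsilon)$. Hence there is a small $\rho=\rho(d)>0$ with
\[
|\Delta_h^n\xi(z)|\le C\epsilon\qquad(|z|,|h|\le\rho).
\]

That small differences imply closeness to a smooth function is an idea of Whitney \cite{whitney}. The form we need is immediate. Let $\chi$ be a fixed smooth probability density supported in $|h|\le\rho$, and put
\[
\zeta(z)=\sum_{j=1}^n(-1)^{j+1}\binom nj\int\xi(z+jh)\,\chi(h)\,dh .
\]
Averaging the last bound gives $|\xi-\zeta|\le C\epsilon$ for $|z|\le\rho$. Derivatives of $\zeta$ can be moved onto $\chi$, so its first and second derivatives are $O(\delta)$. Let $M$ be its derivative at $0$. Then $\|M\|\le C\delta$, and by Taylor's theorem
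\begin{equation}\label{eqn:taylor}
|\xi(z)-Mz|\le C(\delta|z|^2+\epsilon)\qquad(|z|\le\rho).
\end{equation}

\emph{Step 5: the error improves on a smaller scale.} Let $0<\theta\le\rho$. From (\ref{eqn:ray}) and (\ref{eqn:taylor}) at the points $0$ and $\theta k$ we get
\[
\max_k|\eta(k,Mk)|\le C(\delta\theta+\epsilon/\theta),
\]
where $k$ runs over the unit null vectors. A quadratic form that vanishes on the null cone is a multiple of $\eta$. The left side is therefore a seminorm on matrices whose kernel is exactly the Lie algebra of $\cG$. Let $M_0$ be the orthogonal projection of $M$ onto this Lie algebra. Then $\|M_0\|\le C\delta$ and $\|M-M_0\|\le C(\delta\theta+\epsilon/\theta)$.

Since $e^{M_0}=1+M_0+O(\delta^2)$, it follows that
\[
|\phi_{p,R}(z)-Le^{M_0}z|\le C(\delta\theta^2+\epsilon)\qquad(|z|\le\theta).
\]
We rescale and let $\delta$ decrease to $\cE=\cE(p,R)$. This gives
\[
\cE(p,\theta R)\le C_1\Big(\theta\,\cE+\frac{\cE^2}{\theta}+\frac{w(R)}{\theta R}\Big).
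\]
Fix $\theta$ with $C_1\theta\le1/4$. By Step 1 there is an $R_0$ such that $C_1\cE/\theta\le1/4$ for all $p$ and all $R\ge R_0$. For these $R$,
\begin{equation}\label{eqn:iterate}
\cE(p,\theta R)\le\tfrac12\,\cE(p,R)+C\,w(R)/R .
\end{equation}

\emph{Step 6: iteration from infinity.} Apply (\ref{eqn:iterate}) at the scales $\theta^{-j}R$, $j=1,\dots,J$, and let $J\to\infty$. The term $2^{-J}\cE(p,\theta^{-J}R)$ vanishes in the limit. By (\ref{eqn:w}) the remaining terms sum to at most $Cw(R)/R$. So for $R\ge R_0$ there is an $L_{p,R}\in\cG$ with
\[
|\phi(p+u)-\phi(p)-L_{p,R}\,u|\le Cw(R)\qquad(|u|\le R).
\]
Comparing two scales gives $\|L_{p,2R}-L_{p,R}\|\le Cw(R)/R$. Because $\alpha<1$, these bounds can be summed along $R=2^jR_0$. The matrices thus converge to a limit $L$, with $\|L_{p,R}-L\|\le Cw(R)/R$. Their inverses are bounded, so $L\in\cG$. By (\ref{eqn:qi}), $Lz=\lim_R\phi(Rz)/R$, which does not depend on $p$. Taking the smallest $R=2^jR_0\ge|u|$ gives $v=Lu+O(w(|u|))$, as announced.

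The converse is elementary. The number $|\sigma(u)|$ is comparable to the distance of $u$ from the cone $\sigma=0$, and $L$ preserves this cone and its two sides. So $\sigma(Lu)$ and $\sigma(u)$ have the same sign and comparable size. A map with $v=Lu+O(w(|u|))$ therefore satisfies (\ref{eqn:coarse}). It satisfies (\ref{eqn:qi}) because $w$ is sublinear. We have proved:

\begin{theorem}\label{thm:rigid}
Let $n\ge3$, and let $w\ge1$ be nondecreasing and satisfy (\ref{eqn:w}). A map $\phi:\Z^n\to\R^n$ obeys (\ref{eqn:qi}) and (\ref{eqn:coarse}) for some $K$ if and only if there are $L\in\cG$ and $C$ such that
\[
|\phi(q)-\phi(p)-L(q-p)|\le C\,w(|q-p|)\qquad\mbox{for all }p,q .
\]
\end{theorem}

We return to the spin system. By Theorem \ref{thm:rigid} every inertial chart has this form, with $w=w_*$ and some $L=L_\phi$. Conversely, every map of this form is inertial. Indeed, for large $K_m$ each hypothesis on $v$ in (\ref{eqn:inertial}) implies the corresponding one on $u=q-p$. The conclusions for $v$ with exponent $m$ then follow from those for $u$ with exponents $m-1$ and $m+1$.

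The unit of length can be fixed by counting. The number of events with $|\phi(p)|\le R$, divided by the volume of that ball, tends to $1/|\det L_\phi|$. We call this limit the density of the chart. Two inertial charts have the same density exactly when $L_\psi L_\phi^{-1}$ is a Lorentz transformation.

Could some other choice of coordinates sharpen the light cone? Suppose that a chart obeyed (\ref{eqn:inertial}) with a tolerance $o(w_*)$. Fix a large $m$, and choose $m'$ with $c\,m'^{2/3}\ge2m^{2/3}+10$, where $c$ is the constant of Theorem \ref{thm:cone}. For large $r$ consider the events $q=(t,y)$ within Euclidean distance $w_*(r)$ of
\[
\big(r-(2m^{2/3}+5)\,w_*(r),\ re_1\big).
\]
By Theorem \ref{thm:cone} they satisfy $T_{m'}(y)<t<T_m(y)$, and so $|y|^{-m'}\le S(0,q)<|y|^{-m}$. The assumed condition, with exponents $m-1$ and $m'+1$, then forces $|\sigma(v)|=o(w_*(r))$ for $v=\phi(q)-\phi(0)$.

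These points $v$ also lie in a ball of radius $Cw_*(r)$. Their unit neighborhood therefore has volume $o(w_*(r)^n)$. But by (\ref{eqn:qi}), at least a constant times $w_*(r)^n$ of them are at mutual distance two or more. This is a contradiction, and it completes the proof of our main result.

\begin{theorem}\label{thm:main}
For the spin system (\ref{eqn:hamil}) in any dimension $d\ge2$ the following statements hold.
\begin{enumerate}
\item Inertial charts exist.
\item Let $\phi$ be an inertial chart. A map $\psi$ from the events to $\R^{d+1}$ is an inertial chart if and only if there are $\gamma>0$, an orthochronous Lorentz transformation $\Lambda$, and a constant $C$ such that for all events $p,q$
\[
\big|\psi(q)-\psi(p)-\gamma\Lambda\big(\phi(q)-\phi(p)\big)\big|\le C\,w_*\big(|\phi(q)-\phi(p)|\big).
\]
Here $\gamma=1$ exactly when the two charts have the same density.
\item If $w_*$ is replaced in (\ref{eqn:inertial}) by any function that is $o(w_*)$, then no inertial chart exists.
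\end{enumerate}
\end{theorem}

\section{Conclusion}

In the model studied here Clarke's objection has a precise answer. Adjacency and the ability to signal determine distances and durations up to a unit, and counting events fixes the unit. Inertial observers who share that unit agree on the squared interval between events at separation $r$ to within $O(r^{4/3}\ln^{2/3}r)$. This carries out Dreyer's proposal on the lattice itself. Since (\ref{eqn:S}) is optimized over all states, neither dense excitations nor short wavelengths can spoil the result.

For quantum gravity the model shows that a regular lattice with finitely many states per site is compatible with a round limiting light cone at all energies. Theorem \ref{thm:rigid} is independent of the model. It supports the idea, basic to causal set theory \cite{blms}, that order and number determine geometry, and shows that in flat space the order need only be approximate. It does use the uniformity condition (\ref{eqn:qi}), so we make no claim about random sprinklings.

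The system still differs from a relativistic world in two respects. First, the Poincar\'e symmetry is a symmetry of its causal structure only. Short waves have an anisotropic dispersion and the fluxes $W_\square$ are static, so other experiments can reveal the lattice. We have also represented observers by their charts, without building their instruments out of spins, and we allow them to detect signals that are small like a high power of the distance. Second, the Hamiltonian is special. The proof of (\ref{eqn:LR}) relies on the conserved fluxes, and we do not know whether an exactly round cone can survive generic interactions.

\end{document}
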